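# An explicit curve for the optimal cobordisms between torus knots of small braid index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feller determined when a torus knot of braid index 2 and one of braid index 3 or 4 are joined by an optimal cobordism, and showed that an algebraic cobordism then exists. We give a short proof. The main new step is an explicit equation for the algebraic curve, a perturbed grid of horizontal and vertical lines, whose boundary braids are read off from winding numbers. It replaces the use of Rudolph diagrams, the Rudolph–Orevkov realization theorem, uniformization and polynomial approximation. All the braid words we need come from one substitution rule.

## 1. Introduction

Knots and surfaces are smooth and oriented. Write $g$ for the genus of a knot and $g_s$ for its slice genus. Let $d(K,T)=g_s(K\#{-T})$ be the least genus of a connected cobordism in $S^3\times[0,1]$ between knots $K$ and $T$. Then $d(K,T)\ge |g_s(T)-g_s(K)|$, and a cobordism of genus $|g_s(T)-g_s(K)|$ is called *optimal*. A cobordism is *algebraic* if it is the part of a smooth algebraic curve in $\mathbb C^2$ between two round spheres centred at the origin and transverse to the curve.

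We prove Theorems 1 and 2 and Corollary 3 of Feller [F].

**Theorem (Feller).** *Let $K=T_{2,n}$ with $n\ge3$ odd. Let $T=T_{p,m}$ with $p\in\{3,4\}$ and $m>p$ coprime to $p$. The following are equivalent.*

* **(I)** *There is an optimal cobordism between $K$ and $T$.*
* **(II)** *$n\le (5m-1)/3$ if $p=3$, and $n\le(5m-3)/2$ if $p=4$.*
* **(III)** *There is an algebraic cobordism between $K$ and $T$.*

**Corollary (Feller).** *If $J,J'$ are torus knots whose braid indices sum to at most $6$, then*
$$d(J,J')=\max\{|\tau(J)-\tau(J')|,\ |\upsilon(J)-\upsilon(J')|\}.$$

Here $\tau$ and $\upsilon=\Upsilon(1)$ are the concordance invariants of [OS] and [OSS].

### Previous work

Feller's proof has three parts.

1. A realization lemma turns sequences of quasipositive braid words into algebraic cobordisms [F, §4]. The sequence is encoded as a Rudolph diagram on an annulus. The diagram is smoothed, extended over a disc, and realized by a theorem of Rudolph and Orevkov [R, O]. The annulus is then uniformized, and the resulting holomorphic coefficients are approximated by polynomials.
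2. Separate computations on three and four strands produce the braid words [F, §5.1].
3. The invariant $\upsilon(T)$ is computed from four families of Alexander polynomials [F, §6].

The third part can be shortened by the semigroup formula of Borodzik and Livingston [BL] or by the recursion of Feller and Krcatovich [FK]. Feller's argument with this shortcut is the simplest complete proof I know of.

For $p=3$ and $m\le12$, Schneider [S] constructs curves with maximal $A$-type singularities, which give algebraic cobordisms by another route. Borodzik and Truöl [BT] show that (I) does not imply (III) for general quasipositive knots.

### What is new

The main simplification is Lemma 1, which replaces all of part 1 by a formula. Its proof uses only winding numbers and stability under small perturbations, and no existence theorem from complex analysis. It also shows that the curve in (III) can be taken to have degree $(p-1)m+p$; no degree bound is given in [F]. Lemma 1 treats the deletion of letters from one positive word. This is narrower than Feller's realization lemma, but it suffices for the full Theorem.

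Lemma 2 replaces the computations of part 2 by one substitution, valid for both $p=3$ and $p=4$. The idea of finding a word with few letters $\sigma_2$ and deleting them comes from [F], where input from Baader is acknowledged.

For the obstruction we use the same invariant as Feller, together with the known semigroup formula. One term of that formula suffices.

### Results used

Besides elementary facts about braids, we use the following. Feller's proof rests on the same results, with (C) in its Alexander polynomial form.

**(A)** [KM, Corollary 1.3] If a smooth algebraic curve $V\subset\mathbb C^2$ meets the boundary of a round ball $B$ transversally in a knot $J$, then $V\cap B$ has genus $g_s(J)$. In particular, $g_s(T_{p,m})=g(T_{p,m})=(p-1)(m-1)/2$.

**(B)** [OSS, Corollary 1.12 and Theorem 1.11] For all knots, $|\upsilon(J)-\upsilon(J')|\le d(J,J')$.

**(C)** [OSS, Theorem 1.15], in the form given in [BL] and [FK, §2]. For any positive torus knot $T_{p,m}$ of genus $g$, let $H(j)$ be the number of elements of $p\mathbb Z_{\ge0}+m\mathbb Z_{\ge0}$ that are less than $j$. Then
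$$\upsilon(T_{p,m})=-g+\max_{0\le j\le 2g}\bigl(j-2H(j)\bigr).$$

For the Corollary we also use that $|\tau(J)-\tau(J')|\le d(J,J')$, and that $\tau$ equals $g$ on positive torus knots and $-g$ on negative ones [OS]. Both $\tau$ and $\upsilon$ change sign under mirroring.

## 2. The curve

In this section $p\ge2$ is arbitrary. Let $w=\sigma_{i_1}\cdots\sigma_{i_\ell}$, with $\ell\ge2$, be a positive word in the standard generators of the braid group $B_p$. Let $v$ be obtained from $w$ by deleting some letters. Put
$$\zeta_j=e^{2\pi\sqrt{-1}\,j/\ell},\qquad 
\lambda_j=\begin{cases}4&\text{if the $j$th letter is kept,}\\ 2&\text{if it is deleted,}\end{cases}$$
and define the polynomials
$$P(y)=(y-1)(y-3)\cdots(y-(2p-1)),\qquad P_i(y)=\frac{P(y)}{(y-2i)^2-1}\quad(1\le i<p).$$
For $\varepsilon>0$, set
$$\boxed{\;F(x,y)=P(y)+\sum_{j=1}^{\ell}u_j(x)\,P_{i_j}(y),\qquad u_j(x)=\frac{\lambda_j\,\varepsilon}{1-x/\zeta_j}.\;}$$
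Then $G=(1-x^\ell)F$ is a polynomial of degree $\ell+p$. At $\varepsilon=0$ it defines a grid, with one horizontal line for each strand and one vertical line for each letter.

**Lemma 1.** *Choose, in this order, a sufficiently small $\varepsilon>0$, a sufficiently small regular value $\eta$ of $G$, and a sufficiently large $R>0$. Then the smooth curve $G(x,Ry)=\eta$ meets the spheres of radii $1-3\varepsilon$ and $1-\varepsilon$ transversally, in the closures of $v$ and $w$ respectively.*

The idea is that the $j$th term of $F$ matters only near $x=\zeta_j$, where it creates one crossing. A term with $\lambda_j=4$ is strong enough to do so on both spheres. A term with $\lambda_j=2$ does so only on the outer one. The viewpoint of loops in a space of polynomials follows Rudolph [R], who also perturbs a different union of lines. The rescaling in Step 4 is as in [F].

*Proof.* Let $X\subset\mathbb C^p$ be the open set of monic polynomials of degree $p$ in $y$ with distinct roots. We have $\pi_1(X,P)=B_p$, where $\sigma_i$ exchanges the roots $2i\pm1$ by a counterclockwise half turn. Freely homotopic loops in $X$ give isotopic closed braids.

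*Step 1: one letter.* We have
$$P+uP_i=P_i\cdot\bigl((y-2i)^2-(1-u)\bigr).$$
For $|u|\le4$, the two roots $2i\pm\sqrt{1-u}$ lie in the disc $|y-2i|<3$, which contains no root of $P_i$. So $P+uP_i\in X$ whenever $|u|\le 4$ and $u\ne1$.

Let $u$ run through a loop in this region, based at $0$, with winding number $s$ about $1$. The two roots make $s$ half turns about $2i$, while the others stay fixed. The resulting braid is therefore $\sigma_i^s$.

*Step 2: winding numbers.* Let $r\in\{1-\varepsilon,\,1-3\varepsilon\}$. The Möbius map $u_j$ has its pole outside the disc $|x|\le r$. It sends the circle $|x|=r$ counterclockwise onto the circle whose diameter is the real interval
$$\left[\frac{\lambda_j\varepsilon}{1+r},\ \frac{\lambda_j\varepsilon}{1-r}\right].$$
The left endpoint is $O(\varepsilon)$. The right endpoint is as follows.

| | letter kept | letter deleted |
|---|---|---|
| $r=1-\varepsilon$ | $4$ | $2$ |
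| $r=1-3\varepsilon$ | $4/3$ | $2/3$ |

So for small $\varepsilon$ the image circle lies in
$$U=\{u: |u|\le4,\ |u-1|\ge 1/3\}.$$
Its winding number about $1$ is zero if $r=1-3\varepsilon$ and the letter is deleted. In the other three cases it is one.

*Step 3: the letters do not interact.* Divide the circle $|x|=r$ into $\ell$ equal closed arcs $A_j$ with midpoints $r\zeta_j$. Choose continuous cutoff functions $\chi_j$ of $\arg x$, independent of $\varepsilon$ and with values in $[0,1]$, such that $\chi_j=1$ near the midpoint of $A_j$ and $\chi_j=0$ off the interior of $A_j$.

Outside any fixed neighbourhood of $\zeta_j$ we have $u_j=O(\varepsilon)$. Hence
$$(1-\chi_j)u_j=O(\varepsilon)\quad\text{uniformly on } |x|=r. \tag{1}$$
Consider the homotopy
$$F_t=P+\sum_j\bigl(\chi_j+t(1-\chi_j)\bigr)u_jP_{i_j},\qquad 0\le t\le1 .$$
By (1), on $A_j$ we have $F_t=P+u_jP_{i_j}+O(\varepsilon)$, coefficientwise in $y$ and uniformly in $t$. The polynomials $P+uP_i$ with $u\in U$ and $1\le i<p$ form a compact subset of the open set $X$, and this subset does not depend on $\varepsilon$. So for small $\varepsilon$ the homotopy stays in $X$.

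The loop $F=F_1$ is thus freely homotopic to $F_0$. The loop $F_0$ is the concatenation, for $j=1,\dots,\ell$, of the loops
$$P+\chi_ju_jP_{i_j},\qquad x\in A_j,$$
each based at $P$. By (1), $\chi_ju_j$ has the same winding number about $1$ as $u_j$. Steps 1 and 2 now show that the roots of $F$ trace the closed braid of $w$ over $|x|=1-\varepsilon$, and that of $v$ over $|x|=1-3\varepsilon$.

*Step 4: from cylinders to spheres.* By Sard's theorem, $G$ has arbitrarily small regular values $\eta$. For these, $V=\{G=\eta\}$ is a smooth algebraic curve. Over $|x|<1$ it has the equation
$$F(x,y)-\frac{\eta}{1-x^\ell}=0,$$
which is monic in $y$. So $V\cap\{|x|\le 1-\varepsilon\}$ is compact. For small $\eta$, the curve meets the two cylinders $|x|=r$ in the closed braids found in Step 3. The intersections are transverse because the roots are simple.

By compactness and transversality, the intersections of $V$ with the hypersurfaces
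$$|x|^2+\rho|y|^2=r^2,\qquad\rho\ge0\text{ small},$$
are transverse and vary by an isotopy of closed braids in the coordinates $(x/|x|,y)$. Take $\rho=R^{-2}$. The map $(x,y)\mapsto(x,y/R)$ carries this ellipsoid to the round sphere of radius $r$, with braid axis $x=0$. It carries $V$ to the curve $G(x,Ry)=\eta$. ∎

## 3. The words

From now on $T$ is as in the Theorem. Define integers $k\ge1$ and $N$ by the following table.

| $T$ | $g(T)$ | $N$ |
|---|---|---|
| $T_{3,3k+1}$ | $3k$ | $5k+1$ |
| $T_{3,3k+2}$ | $3k+1$ | $5k+3$ |
| $T_{4,2k+1}$ | $3k$ | $5k+1$ |

In each case (II) says exactly that $n\le N$, and
$$N=2g(T)+1-k. \tag{2}$$

**Lemma 2.** *The knot $T$ is the closure of a positive word $w$ in $B_p$, of length $(p-1)m$, with the following property. For every integer $n$ with $2\le n\le N$, deleting suitable letters from $w$ leaves a word of length $n+p-2$ whose closure is $T_{2,n}$.*

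*Proof.* Put $a=\sigma_1$ and $b=\sigma_2$. Put $c=\sigma_3$ if $p=4$, and $c=a$ if $p=3$. In both cases
$$aba=bab,\qquad cbc=bcb,\qquad ac=ca.$$
Call $a$ and $c$ the *outer* letters. Let $e=bacb$ and $D=(acb)^2=ace$. Then
$$ea=bc(aba)=(bcb)ab=cbcab=ce,$$
and symmetrically $ec=ae$. So moving $e$ or $D$ past an outer letter interchanges $a$ and $c$. Also
$$D=a(cbc)ab=abc(bab)=abacba,$$
which gives
$$bD=aba^2cba. \tag{3}$$

To multiply a positive word containing $b$ on the right by $D$, move $D$ leftwards to the last $b$ and substitute (3). *This leaves the word before that $b$ unchanged, and increases the number of outer letters by five.* All relations used preserve length.

*Case $p=3$.* Here $D=(ab)^3$, so $T$ is the closure of
$$(ab)^{3k+1}=ab\,D^k\qquad\text{or}\qquad (ab)^{3k+2}=a^2ba\,D^k.$$
After $k$ substitutions we have a positive word $w$ with $N$ letters $a$. Keep $n$ of them and one $b$. The result is conjugate to $a^nb$. By Markov destabilization, its closure is $T_{2,n}$.

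*Case $p=4$.* Since $acb=cab$ is conjugate to $abc$, the knot $T$ is the closure of
$$(acb)^{2k+1}=ac\cdot e\cdot acb\cdot D^{k-1}.$$
After $k-1$ substitutions we have a positive word $w$ with $6+5(k-1)=N$ outer letters. The displayed block $e$ is untouched and contains two of them. Keep this block and $n-2$ other outer letters.

The result is conjugate to $a^ic^je=a^iea^j$ with $i+j=n-2$, and hence to $a^{n-2}bacb$. Destabilizing the single $c$ gives the 3-braid $a^{n-2}bab=a^{n-1}ba$. Its closure is $T_{2,n}$, as in the first case. ∎

For example, for $T_{3,4}$ we get $w=a^2ba^3ba$. Deleting the last two letters gives $T_{2,5}$. The corresponding curve in Lemma 1 has $(i_j)=(1,1,2,1,1,1,2,1)$ and $(\lambda_j)=(4,4,4,4,4,4,2,2)$.

## 4. Proof of the Theorem

**(II) ⇒ (III).** Apply Lemma 1 to the words of Lemma 2.

**(III) ⇒ (I).** The parts of the curve inside the two balls have connected boundary and no closed components, so they are connected. The part between the spheres is therefore connected, and its genus is the difference of their genera. By (A), this difference is $|g_s(T)-g_s(K)|$.

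**(I) ⇒ (II).** We apply (C). The semigroup of $K$ contains all nonnegative even integers. So $j-2H(j)\le0$, with equality at $j=0$, and $\upsilon(K)=-g(K)$.

For $T$ and $0\le j\le m$ we have $H(j)=\lceil j/p\rceil$. Choose
$$j=\begin{cases}3k&\text{if }p=3,\\ 2k&\text{if $p=4$ and $k$ is even},\\ 2k+1&\text{if $p=4$ and $k$ is odd.}\end{cases}$$
In each case $j\le m\le 2g(T)$ and $j-2H(j)=k$. Hence $\upsilon(T)\ge k-g(T)$.

Put $\delta=g(T)-g(K)$. By (B),
$$d(K,T)\ \ge\ \upsilon(T)-\upsilon(K)\ \ge\ k-\delta. \tag{4}$$
If (I) holds, then $d(K,T)=|\delta|$, so $|\delta|+\delta\ge k>0$. This forces $\delta>0$ and $2\delta\ge k$. By (2) and $2g(K)=n-1$,
$$2\delta=k+N-n. \tag{5}$$
Therefore $n\le N$. ∎

## 5. Proof of the Corollary

The inequality $\ge$ follows from the genus bounds for $\tau$ and $\upsilon$.

For $\le$, recall that deleting or inserting a letter in a braid word is a saddle move on its closure. A sequence of $s$ saddle moves between two knots gives a connected cobordism of genus $s/2$.

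If one of $J,J'$ is trivial, or if they have opposite signs, then
$$d(J,J')\le g(J)+g(J')=|\tau(J)-\tau(J')|.$$
Otherwise we may assume, after mirroring, that both are positive. If they have the same braid index $p$, deleting letters from a power of $\sigma_1\cdots\sigma_{p-1}$ gives
$$d(J,J')\le|g(J)-g(J')|=|\tau(J)-\tau(J')|.$$

The remaining pairs are the knots $K,T$ of the Theorem. By Lemma 2 and (2), we pass from $T$ to $T_{2,N}$ by
$$(p-1)m-(N+p-2)=k$$
saddle moves. Another $|N-n|$ saddle moves lead to $K$. Using (5) and then (4),
$$d(K,T)\le\frac{k+|N-n|}{2}=\max\{\delta,\,k-\delta\}\le\max\{|\tau(T)-\tau(K)|,\ |\upsilon(T)-\upsilon(K)|\}.\qquad∎$$
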